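# The N=4 Topological String on K3 at All Genera

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the partition function of the $N=4$ topological string on $K3$ at every genus $g\ge 2$, for all instanton numbers, and at every nonsingular point of the 80-dimensional moduli space. It is the theta lift of $(E_4-\hat E_2^2)^g/\eta^{24}$. We prove that a duality invariant solution of the harmonicity equation is fixed by the leading behavior of one instanton sector, and we obtain this behavior from a semiclassical worldsheet computation. Consequences include: 1) the moduli dependence of the $R^4T^{4g-4}$ couplings of type II strings in six dimensions; 2) the identification of the worldsheet instantons with counts of genus $g$ curves through $g$ points; and 3) a closed formula for the anomaly in the original harmonicity equation.

## 1. Introduction

Berkovits and Vafa [1] built a topological string from any $N=4$ superconformal theory with $\hat c=2$ and identified it with the $N=2$ string. On $K3$, they showed that its genus $g$ partition function $F_g$ is the coefficient of a six-dimensional coupling of four gravitons and $4g-4$ graviphotons. They left open how to compute $F_g$, what it counts, and whether its harmonicity equation is anomalous.

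Ooguri and Vafa [2] found that contact terms spoil that equation, established a weaker version, and used it to obtain all-genus expressions on $T^2\times R^2$. These led to conjectures for toroidal compactifications [3]. On $K3$, the genus zero four-point function is known exactly from heterotic duality [4,5]. That method becomes impractical at higher genus, because $F_g$ is dual to a heterotic amplitude of genus $g+1$. For this reason the authors of [6] studied different amplitudes, on $K3\times T^2$, one series of which has one-loop duals. To our knowledge, $F_g$ has not been determined as a function of the $K3$ moduli for any $g\geq 2$.

In this paper we derive the formula
$$
F_g=C\kappa^g I_g,\qquad
I_g=\int_{\cal F}d^2\tau\; y^{4g-4}\,\frac{P(\tau)^g}{\eta(\tau)^{24}}\sum_{Q\in\Gamma^{4,20}}(Q\cdot\xi)^{4g-4}\,q^{-Q^2/2}\,e^{-2\pi yQ_+^2},
\tag{1.1}
$$
where
$$
P=\frac{E_4-\hat E_2^2}{288},\qquad \hat E_2=E_2-\frac{3}{\pi y},\qquad y={\rm Im}\,\tau,\qquad q=e^{2\pi i\tau}.
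$$
Here $\cal F$ is the fundamental domain of $SL(2,Z)$, and $Q_+$ is the projection of $Q$ on the positive four-plane that specifies the conformal field theory. The null vector $\xi$ in that plane encodes the harmonic variables. The constants $C$ and $\kappa$ are independent of the genus and of the moduli. They normalize the measure and the string coupling.

The idea is as follows. Harmonicity reduces each instanton sector to a wave equation in two variables, and duality relates the sectors to one another. It is then enough to know the amplitude for a worldsheet wrapped once on the base of an elliptic $K3$, to leading order in the area of the base. In that limit the handles form a dilute gas, whose weight can be computed with free fields.

Several ingredients are borrowed. The gas of handles is a worldsheet counterpart of the degeneration used by Bryan and Leung [7]. The unfolding of (1.1) follows [8,9]. The passage from primitive to general instanton classes adapts an argument of Zagier [10]. Reading supersymmetry constraints as relations in an enveloping algebra is familiar from [11].

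The two halves of the derivation have different status. The uniqueness theorem is a mathematical statement and is proved in full. The instanton computation is a semiclassical evaluation of a path integral. It assumes the usual control over the remainder, in the precise form (5.8), and is not a constructive proof.

Section 2 lists the results that we take from the literature. Section 3 extracts the consequences of harmonicity, and section 4 analyzes the integral $I_g$. Section 5 contains the worldsheet computation, and section 6 proves uniqueness and thus (1.1). Applications and independent tests appear in section 7, and open questions in section 8. Appendix A treats the wave equation, and appendix B the orbifold limit.

## 2. The Topological String on K3

The partition function defined in [1] is
$$
F_g(u,v)=\int_{{\cal M}_g}\Big\langle\big|G^-(\mu_1)\cdots G^-(\mu_{3g-4})\,J^{--}(\mu_{3g-3})\big|^2\Big[\int\tilde G^+\bar{\tilde G}{}^+\Big]^g\Big\rangle .
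\tag{2.1}
$$
The left- and right-moving supercurrents are rotated by flavor doublets $u^a$ and $v^{\dot a}$. In each doublet $F_g$ is homogeneous of degree
$$\nu=4g-4,$$
and its coefficients are the $N=2$ string amplitudes at the various instanton numbers. We normalize the conformal field theory so that its sphere partition function is one.

Let $\Lambda=H^*(K3,Z)=\Gamma^{4,20}$, with elements $Q=(r,\beta,s)$ and $Q^2=\beta^2-2rs$. A $K3$ theory is specified by a positive four-plane $\Pi\subset\Lambda\otimes R$. It is singular when $\Pi$ is orthogonal to a root, that is, to a vector with $Q^2=-2$ [12,13]. The flavor group rotates $\Pi$. Given an orthonormal frame $e_0,\dots,e_3$ of $\Pi$, put
$$
e_{1\dot1}=e_0-ie_1,\quad e_{2\dot2}=e_0+ie_1,\quad e_{1\dot2}=e_2-ie_3,\quad e_{2\dot1}=-e_2-ie_3 .
$$
Then $\xi=u^av^{\dot a}e_{a\dot a}$ is null, and $F_g$ is a polynomial of degree $\nu$ in $\xi$.

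Consider a sigma model with volume $V$, $B$-field $B$, and orthonormal self-dual classes $\omega_1,\omega_2,\omega_3$. In units $4\pi^2\alpha'=1$, its frame is
$$
e_0=e^B(1,0,-V)/R,\qquad e_k=e^B(0,\omega_k,0),\qquad R=\sqrt{2V}.
\tag{2.2}
$$
The top instanton number, twisted as the A-model with Kähler class $J=R\omega_1$, corresponds to $\xi=e_0-ie_1$. As $\omega_1$ runs over the unit sphere these components determine the whole polynomial, because a real sphere is Zariski dense in its complexification. We therefore work with this component and expand it as
$$
F_g=\sum_{\beta\in H^2(K3,Z)}F_{g,\beta}(V,\omega)\,e^{2\pi i\beta\cdot B}.
\tag{2.3}
$$
A root orthogonal to $\Pi$ satisfies $r^2V\le1$, by the Cauchy–Schwarz inequality in $\Pi^\perp$. So (2.3) makes sense on the connected region $\cal U$ where $V>1$ and no root of $H^2$ is orthogonal to all the $\omega_k$.

We use three inputs.

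**(a) Duality.** $F_g$ is invariant under $\Gamma=O(\Lambda)\cap SO_0(4,20)$, acting on both $\Pi$ and $\xi$ [12,13]. As usual in conformal perturbation theory, we take it to be real analytic at nonsingular points.

**(b) Harmonicity** ([2], section 3). Let $\nabla_{i,c\dot c}$ be the covariant derivative on moduli space, where $i$ labels $\Pi^\perp$. Then
$$
\epsilon^{ac}v^{\dot c}\frac{\partial}{\partial u^a}\nabla_{i,c\dot c}F_g=0,\qquad
\epsilon^{\dot a\dot c}u^{c}\frac{\partial}{\partial v^{\dot a}}\nabla_{i,c\dot c}F_g=0 .
\tag{2.4}
$$

**(c) Genus zero** [4,5]. A null vector $\zeta\in\Pi^\perp\otimes C$ labels a chiral field $\phi$. By spectral flow, its topological four-point function is the integrated Ramond–Ramond correlator of [5], namely
$$
\Big\langle\phi\,\phi\,\phi\int|J^{--}|^2\phi\Big\rangle\ \propto\ \int_{\cal F}\frac{d^2\tau}{\eta^{24}}\sum_{Q\in\Lambda}(Q\cdot\zeta)^4\,q^{-Q^2/2}e^{-2\pi yQ_+^2}.
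\tag{2.5}
$$

At genus one, (2.4) is empty. Its role is played by equation (3.2) below, which was derived in [1] up to boundary terms. Granting that equation, our argument also gives (1.1) for $g=1$, up to an additive constant. We use this case only in the tests of section 7.

## 3. Consequences of Harmonicity

Regard a solution $F$ of (2.4) as a function on $G=SO_0(4,20)$ with values in the flavor representation of spin $(j,j)$, where $j=\nu/2>0$. Let $X_{IJ}$ be the left-invariant vector fields. Indices $m,n,p$ refer to $\Pi$, and $i,k$ refer to $\Pi^\perp$. Thus $X_{im}=\nabla_{im}$, the $X_{ik}$ annihilate $F$, and the $X_{mn}$ act by the flavor generators ${\bf J}_L,{\bf J}_R$.

We claim that
$$
X_{[IJ}X_{KL]}F=0\qquad\text{for all }I,J,K,L.
\tag{3.1}
$$
If three or four indices lie in $\Pi^\perp$, this follows from $X_{ik}F=0$. If none does, it is the equality ${\bf J}_L^2={\bf J}_R^2$.

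Next let ${\bf S}_L,{\bf S}_R$ be the spin $\frac12$ generators acting on the index $m$ of $\nabla_{im}F$. Equation (2.4) removes the components of spin $(j\pm\frac12,j\mp\frac12)$. Equivalently,
$$
({\bf S}_L\cdot{\bf J}_L-{\bf S}_R\cdot{\bf J}_R)\,\nabla_iF=0 .
$$
This is $X_{i[m}X_{np]}F=0$, the case with one index in $\Pi^\perp$.

The remaining case is
$$
\nabla_{im}\nabla_{kn}F=\nabla_{in}\nabla_{km}F\qquad(i\ne k).
\tag{3.2}
$$
For $i\neq k$ the two derivatives commute on $F$, so the tensor $\nabla_{im}\nabla_{kn}F$ obeys the previous constraint in each of its indices. Hence $({\bf S}_1+{\bf S}_2)\cdot{\bf J}$ acts on it in the same way on the left and on the right. This operator vanishes when the two spins form a singlet. On the triplet its eigenvalues are $j$, $-1$ and $-j-1$, none of which is zero. The (triplet, singlet) and (singlet, triplet) parts of the tensor must therefore vanish. Together they make up the part antisymmetric in $m,n$, which proves (3.2) and so (3.1).

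We now draw two conclusions about the coefficients in (2.3).

First, the operators in (3.1) span a subspace invariant under conjugation. So (3.1) also holds for the generators of the left action of $G$. Write these as bivectors, with $(x\wedge x')Q=(Q\cdot x')x-(Q\cdot x)x'$, and put $e=(0,0,1)$. For $x\in H^2\otimes R$, the generator $e\wedge x$ shifts $B$ by $x$.

Take the four indices along $e,x,x',x''$. The terms with two $B$-derivatives cancel by antisymmetry, leaving
$$
\big[(\beta\cdot x'')\,x\wedge x'+\text{cyclic}\big]F_\beta=0 .
$$
For $\beta\ne0$, it follows that $F_\beta$ is annihilated by every $x\wedge x'$ with $x,x'\perp\beta$. These span the stabilizer algebra of $\beta$, also when $\beta$ is null. By Witt's theorem, *near a generic frame $F_\beta$ depends only on $V$ and the three numbers $\beta_k=\beta\cdot\omega_k$.*

Second, write $H^2(K3,Z)=Zf\oplus Z\tilde f\oplus L$, where $f^2=\tilde f^2=0$, $f\cdot\tilde f=1$ and $L=\Gamma^{2,18}$. Consider the family
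$$
B+iJ=tf+\tau\tilde f+B',\qquad B',\omega_2,\omega_3\in L\otimes R .
\tag{3.3}
$$
These are elliptic $K3$ surfaces with fiber class $f$. The fiber has area $y={\rm Im}\,\tau$, and the volume is $V=Ty$ with $T={\rm Im}\,t$.

At fixed $B',\omega_2,\omega_3$, the variables $(t,\tau)$ parametrize an orbit of $SO(2,2)\sim SL(2)\times SL(2)$, and $F$ has weight $\nu$ under each factor. The relation (3.1) for this subgroup equates the two Casimir operators. Each has the form $y^2(\partial_x^2+\partial_y^2)-i\nu y\partial_x$, where $x$ is the real part of the modulus. For $\beta=\tilde f+\ell$ with $\ell\in L$, we get
$$
\big(T^2\partial_T^2-4\pi^2T^2+2\pi\nu T\big)F_\beta=y^2\partial_y^2F_\beta .
\tag{3.4}
$$
This is the wave equation mentioned in the introduction.

## 4. The Theta Integral

Let $G_2=-E_2/24$, $D=q\,d/dq$, $Y=1/(4\pi y)$ and $\hat G_2=G_2+Y/2$. Ramanujan's identity $12DE_2=E_2^2-E_4$ gives
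$$
P=(D-2Y)\hat G_2=DG_2-2YG_2-\tfrac12Y^2 .
\tag{4.1}
$$
We write
$$
\Phi_g=P^g/\eta^{24}=\sum_{n\ge-1}c_g(n,y)\,q^n .
$$
This has weight $\nu-8$, and its coefficients are polynomials in $1/y$.

Since $\xi$ is null, the lattice sum in (1.1) has weight $(10,\nu+2)$, so the integral is well defined on $\cal F$. Near the cusp we integrate over ${\rm Re}\,\tau$ first, which leaves
$$
\int^\infty dy\,y^\nu\sum_Qc_g(Q^2/2,y)\,(Q\cdot\xi)^\nu e^{-2\pi yQ_+^2}.
\tag{4.2}
$$
This converges and is real analytic unless a root has $Q_+=0$. (For $g=1$ we omit $Q=0$ from (4.2).) Thus $I_g$ has property (a).

To check (b), let $\nabla_{w,c\dot c}$ move $e_{a\dot a}$ by $(e_{c\dot c}\cdot e_{a\dot a})w=2\epsilon_{ca}\epsilon_{\dot c\dot a}w$, where $w\in\Pi^\perp$. We take $\epsilon_{12}=\epsilon^{12}=1$ and $v_{\dot c}=\epsilon_{\dot c\dot a}v^{\dot a}$. Using $Q_+^2=\det(Q\cdot e_{a\dot a})$, one finds for any function $\varphi$
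$$
\epsilon^{ac}\frac{\partial}{\partial u^a}\nabla_{w,c\dot c}\big[(Q\cdot\xi)^\nu\varphi(Q_+^2)\big]
=-2\nu\,v_{\dot c}\,(Q\cdot w)(Q\cdot\xi)^{\nu-1}\big[(\nu+1)\varphi+Q_+^2\varphi'\big].
\tag{4.3}
$$
This vanishes on contraction with $v^{\dot c}$. The same holds with left and right exchanged, so $I_g$ satisfies (2.4) term by term.

The Fourier coefficients at large $V$ follow by unfolding ([9], Theorem 7.1). After Poisson resummation in $s$, the dual integer $k$ and $r$ form a doublet of $SL(2,Z)$. The zero doublet is independent of $B$. The other orbits have representatives with $r=0$, $k\neq0$, and they unfold $\cal F$ to the strip.

For $Q=(0,\beta,s)$ we have $Q\cdot\xi=(p-iA)/R$, where $p=\beta\cdot B-s$ and $A=\beta\cdot J$. Collecting the terms that contribute to a given mode $\beta\ne0$, and rescaling $p$ and $y$, we obtain
$$
I_{g,\beta}=2\int_0^\infty dy\,y^\nu c_g(\beta,y)\int dp\;e^{-2\pi ip}\Big(\frac{p-iA}{R}\Big)^{\nu}e^{-2\pi y\left((p^2+A^2)/R^2+\beta_\perp^2\right)},
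\tag{4.4}
$$
where $\beta_\perp^2=\beta_2^2+\beta_3^2$ and
$$
c_g(\beta,y)=\sum_{k|\beta}k^{4g-3}\,c_g\big(\beta^2/2k^2,\;k^2y\big).
\tag{4.5}
$$

Suppose that $A>0$, and set $\lambda=V/A$ and $y=\lambda e^\theta$. The Gaussian integral over $p$ produces a Hermite polynomial:
$$
I_{g,\beta}=\frac{2\sqrt A\,\lambda^{\nu/2+1}}{(8\pi)^{\nu/2}}\int d\theta\;e^{(\nu+1)\theta/2}\,H_\nu\!\big(2\sqrt{\pi A}\cosh\tfrac\theta2\big)\,c_g(\beta,\lambda e^\theta)\,e^{-2\pi A\cosh\theta-2\pi\lambda e^\theta\beta_\perp^2}.
\tag{4.6}
$$
For $A\ge1$, this is bounded by a constant times $A^{\nu/2}e^{-2\pi A}$ times a power of $\lambda+1/\lambda$. For large $A$, the saddle point $\theta=0$ gives
$$
I_{g,\beta}\simeq2\lambda\,(2V)^{\nu/2}\,c_g(\beta,\lambda)\,e^{-2\pi A-2\pi\lambda\beta_\perp^2}.
\tag{4.7}
$$

On the family (3.3), let a superscript $[1]$ denote the part of (2.3) with $\beta\cdot f=1$. For these classes $\lambda\to y$ as $T\to\infty$. Therefore, mode by mode,
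$$
I_g^{[1]}\simeq2y\,(2V)^{2g-2}\,e^{2\pi it}\,\Phi_g(\tau)\,\Theta_L,\qquad
\Theta_L=\sum_{\ell\in L}q^{-\ell^2/2}\,e^{-2\pi y\ell_\perp^2+2\pi i\ell\cdot B'}.
\tag{4.8}
$$
The modular form in the integrand has reappeared as a function of the Kähler modulus of the fiber. This allows us to read it off from the worldsheet.

## 5. A Long String with Small Handles

We now evaluate $F_g^{[1]}$ as $T\to\infty$. The modulus $\tau$ is held fixed, and we make no expansion in the area of the fiber. The result will be
$$
F_g^{[1]}\simeq C\kappa^g\;2y\,(2V)^{2g-2}\,e^{2\pi it}\,\Phi_g(\tau)\,\Theta_L ,
\tag{5.1}
$$
with an error $o(T^{2g-2}e^{-2\pi T})$. We first show that the handles contribute independently, then compute the weight of one handle, and finally supply the genus zero factor.

### 5.1. Counting powers of T

To treat genus zero together with the other genera, apply four covariant derivatives with respect to $t$. At leading order each multiplies $F_g^{[1]}$ by a constant times $T$. On the worldsheet, they insert four copies of the chiral field $\phi$ associated with $f$.

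The surface integrals of $\tilde G^+$ reduce to periods, as in section 2 of [1]. Up to a constant to the power $g$, the amplitude becomes
$$
g!\int_{{\cal M}_{g,4}}\det{\rm Im}\,\Omega\;\Big\langle\Big|\prod_{i=1}^g\oint_{a_i}\tilde G^+\prod_{k=1}^{3g}G^-(\mu_k)\Big|^2\phi\,\phi\,\phi\;|J^{--}|^2\phi\Big\rangle ,
\tag{5.2}
$$
where $\Omega$ is the period matrix. We have attached $J^{--}$ to the position of the last field. Every handle then carries the same insertions, three $G^-$ and one $\oint\tilde G^+$ on each side, and these balance its $U(1)$ anomaly.

For generic $\omega_2,\omega_3$ there are 24 singular fibers. At large $T$ their neighborhoods occupy a vanishing fraction of the base. Elsewhere the target is locally $C\times T^2$, with coordinates $x^1,x^2$. The fiber has constant Kähler modulus $\tau$, and its complex structure varies over distances of order $\sqrt T$ [14].

For a map of degree one onto the base, the base action is $2\pi T$ plus a positive multiple of $\int|\bar\partial x^1|^2$. The path integral thus concentrates on configurations for which $x^1$ is holomorphic, up to fluctuations of string size. A holomorphic map of degree one from a nodal curve to $P^1$ is an isomorphism on one component and constant on the others. The worldsheet is therefore a long spherical string covering the base, with small clusters of handles attached to it.

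A cluster of any genus has a weight per unit area that is independent of $T$, so the integral over its position gives one factor of $T$. The highest power, $T^g$, arises from $g$ separate clusters of genus one. We must check that no long-distance effect competes with it. There are three such effects.

*Singular fibers.* A cluster near a singular fiber loses its factor of $T$. At leading order, the singular fibers therefore contribute only to the genus zero amplitude, which we keep exactly.

*Massless fields on the long string.* For these fields a cluster is a neutral local operator, invariant under translations of the fiber. It is thus a multiple of the identity plus operators of positive dimension. At separations of order $\sqrt T$, the latter are suppressed by powers of $T$.

*Thin tubes.* A tube can join distant points if it carries a light state. Such a state has base momentum $k\sim T^{-1/2}$ and no fiber momentum, winding or oscillators. On light states the zero modes of the supercurrents are $O(k)$, so the propagator $G_0^-\bar G_0^-/(L_0+\bar L_0)$ is $O(k^0)$. Any additional factor of the tube length $1/k^2$ comes from integrating $\tilde G^+\bar{\tilde G}{}^+$ over the tube, and so is accompanied by $k^2$. A light exchange therefore scales like a delta function on the base, and costs $1/T$.

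It follows that a connected network of clusters and light tubes carries at most one power of $T$. It could compete only if it raised the genus by exactly one. In that case, either it contains a loop of light tubes, which costs another $1/T$, or one of its tubes ends directly on the long string. The state at such an end lies in the image of $G_0^-\bar G_0^-$, which on light states removes the base fermions. That state cannot couple to the area element $\partial x^1\bar\partial\bar x^1$. It couples only to operators of positive dimension, such as $\partial x^2\bar\partial\bar x^2$, and is again suppressed.

The handles are thus independent at leading order. Their symmetry factor $1/g!$ cancels the $g!$ in (5.2). Finally, the local path integral has sphere partition function $V$, so passing to our normalization multiplies the genus $g$ amplitude by $V^{g-1}$. We conclude that
$$
F_g^{[1]}\simeq h^g\,F_0^{[1]} .
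\tag{5.3}
$$
Here $h$ is $VT$ times the mean weight per unit area of one handle. The factor $F_0^{[1]}$ is, up to a constant, the genus zero four-point amplitude divided by $T^4$.

### 5.2. The weight of a handle

Since this weight is local, we may compute it on a product of two tori. Let the base and the fiber have complex structures $\rho$ and $\rho'$. The long string now has genus one, and the factor $g!$ in (5.2) gives $F_2^{[1]}\simeq2hF_1^{[1]}$. A subscript 2 on a modulus will denote its imaginary part.

The lattice sum of the fiber is
$$
Z(\sigma)=\sum e^{i\pi\sigma|p_L|^2-i\pi\bar\sigma|p_R|^2},\qquad
(p_L,p_R)=\frac{(m+\bar\tau n,\;m+\tau n)}{\sqrt{2y\rho_2'}},\qquad m,n\in Z+\rho'Z,
$$
where $p_L$ and $\bar p_R$ are the zero modes of $\partial x^2$ and $\bar\partial\bar x^2$. The genus one amplitude is the integral of the product of the two lattice sums [1]. Unfolding the base windings of degree one gives
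$$
F_1^{[1]}=2e^{2\pi it}\int_{\sigma_2>0}d^2\sigma\,\frac{T}{\sigma_2}\,e^{-\pi T|\sigma-\rho|^2/\sigma_2\rho_2}\,Z(\sigma)\simeq2e^{2\pi it}\rho_2\,Z(\rho).
$$

At genus two all the fermions are absorbed by zero modes. Equation (4.3) of [2], written as a sum over loop momenta, reads
$$
F_2\propto\int d^6\Omega\,\det{\rm Im}\,\Omega\sum(p_L^1\wedge p_L^2)^2(\bar p_R^1\wedge\bar p_R^2)^2\,e^{i\pi\bar p_L\Omega p_L-i\pi\bar p_R\bar\Omega p_R}.
\tag{5.4}
$$
The superscripts 1 and 2 label the base and the fiber, and the wedge antisymmetrizes the two loops.

Poisson resummation turns the base sum into $T^2/\det{\rm Im}\,\Omega$ times a sum over windings. The windings of degree one form a single orbit of $Sp(4,Z)$. We represent it by periods $(1,\rho)$ on the first pair of cycles and zero on the second. The stabilizer is the modular group of the second pair, and the weight is
$$
e^{2\pi it}\exp\Big[-\frac{\pi T}{\rho_2}\,\bar\delta\,({\rm Im}\,\Omega)^{-1}\delta\Big],\qquad\delta=(\Omega_{11}-\rho,\ \Omega_{12}).
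$$
Write $\sigma=\Omega_{22}$. At large $T$ the integral over $\delta$ gives $\rho_2^3\sigma_2/T^2$. The only large momentum is the base momentum in the first loop. The polynomial in (5.4) therefore becomes $(2T/\rho_2)^2(p_L\bar p_R)^2$, where $p$ is the fiber momentum in the second loop. The fiber sum in the first loop gives $Z(\rho)$.

The factor $e^{2\pi it}\rho_2Z(\rho)$ of the long string is thus unchanged, as section 5.1 requires, and we find
$$
h\propto T^2\int_{\cal F}d^2\sigma\,\sigma_2\sum(p_L\bar p_R)^2\,e^{i\pi\sigma|p_L|^2-i\pi\bar\sigma|p_R|^2}.
\tag{5.5}
$$

To evaluate this integral, observe that
$$
\partial_\tau|p_L|^2=\partial_\tau|p_R|^2=\frac{i\,p_L\bar p_R}{2y},\qquad\partial_\tau(y\,p_L\bar p_R)=0 .
$$
Hence $(\partial_\tau-i/y)\partial_\tau$ acts on $Z$ by inserting $-(\pi\sigma_2\,p_L\bar p_R/y)^2$. We also know from [8] that, up to terms independent of $\tau$,
$$
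\int_{\cal F}\frac{d^2\sigma}{\sigma_2}\,(Z-1)=-\log\big(y|\eta(\tau)|^4\big).
$$
Since $D\log(y|\eta|^4)=-2\hat G_2$, the integral in (5.5) equals
$$
\frac{y^2}{\pi^2}\Big(\partial_\tau-\frac iy\Big)\partial_\tau\log\big(y|\eta|^4\big)=8y^2P(\tau).
$$
It is independent of $\rho'$, so averaging over the base of $K3$ does not change it. Therefore
$$
h=\kappa\,(2V)^2P(\tau)
\tag{5.6}
$$
for a numerical constant $\kappa$.

### 5.3. The sphere and the remainder

The field $\phi$ corresponds to the null vector $\zeta=\exp(\bar tf+\tau\tilde f+B')/R$. For $Q=(0,\tilde f+nf+\ell,s)$ we have $Q\cdot\zeta=(p-iT+iny)/R$, which agrees with $Q\cdot\xi$ at leading order in $T$. So (2.5) is evaluated by (4.7), with $\nu=4$ and with $c_g$ replaced by $y^{-4}c_0$. The result is
$$
(2T)^4\cdot2y\,(2V)^{-2}\,e^{2\pi it}\,\frac{\Theta_L}{\eta(\tau)^{24}} .
\tag{5.7}
$$
Equations (5.3), (5.6) and (5.7) combine to give (5.1).

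We also need a bound when the fiber is large or small. Every configuration in the class $\beta=\tilde f+\ell$ has action at least $2\pi T$, whatever the value of $y$. For large $y$, the expansion about the long string is controlled by $y/T$. By T-duality on the fiber, it is controlled by $1/(yT)$ for small $y$. Its coefficients are amplitudes such as (5.5), which grow as powers of $y$ and $1/y$. We use only the weaker statement that, for some constant $c$,
$$
|F_{g,\beta}|\le c\,T^{2g-2}\,e^{-2\pi T}\,e^{c(y+1/y)}\qquad\text{when }T>c\,(y+1/y).
\tag{5.8}
$$
This bound, together with local uniformity of (5.1) in the remaining moduli, is the control that we assume for the semiclassical expansion.

## 6. Uniqueness

We will prove the following statement.

*Let $W$ have spin $(\nu/2,\nu/2)$, have property (a), and satisfy (3.1). Suppose that for every $\beta=\tilde f+\ell$ and generic $\omega_2,\omega_3$, the coefficient $W_\beta$ on the family (3.3) obeys the bound (5.8). Suppose also that $T^{-\nu/2}e^{2\pi T}W_\beta\to0$ as $T\to\infty$, locally uniformly in $y$. Then $W=0$ if $\nu>0$, and $W$ is constant if $\nu=0$.*

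By sections 3, 4 and 5, the difference $W=F_g-C\kappa^gI_g$ satisfies these hypotheses. So this statement completes the derivation of (1.1).

The first step is to remove the primitive classes. Take $\beta=\tilde f+\ell$ with $\ell\ne0$. Then $W_\beta$ solves (3.4), and appendix A shows that it vanishes when $Ty$ and $T/y$ are both large. By analyticity it vanishes whenever $Ty>1$ and $T/y>1$.

On the family (3.3),
$$
(V,\beta_1,\beta_2,\beta_3)=\big(Ty,\ \sqrt{T/2y},\ \ell\cdot\omega_2,\ \ell\cdot\omega_3\big),
$$
and these four numbers fill an open set. By section 3 they are locally the only variables on which $W_\beta$ depends. Thus $W_\beta$ vanishes on an open subset of $\cal U$, and hence on all of $\cal U$.

By Eichler's criterion, any two primitive vectors of $\Gamma^{3,19}$ with the same square are related by $\Gamma\cap SO_0(3,19)$ [15]. Since $\ell^2$ takes every even value, $W_\beta=0$ for all primitive $\beta$. As explained below (2.2), this then holds for every flavor component.

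The second step is an induction on the divisibility $m\ge2$ of $\beta$. Assume that all nonzero classes of smaller divisibility have been removed, and let $W^{[m]}$ be the part of $W$ with $\beta\cdot f=m$. The divisibility of any such class divides $m$, so only classes divisible by $m$ remain. Consequently $W^{[m]}$ is invariant under $\exp(e\wedge x/m)$ for all $x\in L$.

Now $\Gamma$ contains the T-duality $S$ of the fiber, which sends $(e,f)$ to $(f,-e)$ and fixes $L$. It preserves $e\wedge f$, and so it preserves $W^{[m]}$. Hence $W^{[m]}$ is also invariant under $\exp(f\wedge x'/m)$ for all $x'\in L$. But
$$
[e\wedge x,\;f\wedge x']=-(x\cdot x')\,e\wedge f .
$$
Choose $x\cdot x'=1$. The commutator of the two invariances then shifts $B$ by $\pm f/m^2$, which multiplies $W^{[m]}$ by $e^{\pm2\pi i/m}\ne1$. Therefore $W^{[m]}=0$.

This argument needs an open set that is preserved by the transformations just used and on which (2.3) is valid. Take the set where $e_+^2<\frac12$ and $f_+^2<\frac12$, and where the image of $\Pi\cap\langle e,f\rangle^\perp$ in $L\otimes R$ is orthogonal to no root of $L$. It is clearly preserved. The inequalities give $V>1$, and they force any root of $H^2$ orthogonal to the $\omega_k$ to be orthogonal to $f$. The last condition excludes such roots, so the set lies over $\cal U$.

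Every class of divisibility $m$ is equivalent to some $m(\tilde f+\ell)$. Analyticity on $\cal U$ now completes the induction.

In the last step we know that $W$ is independent of $B$. By analyticity it is annihilated everywhere by the generators $e\wedge x$. It is then annihilated by their conjugates under $\Gamma$, and these generate $so(4,20)$. So $W$ is a constant function on $G$. If it carries nonzero flavor spin, it must vanish.

## 7. Applications and Tests

By section 6 of [1], equation (1.1) gives the moduli dependence of the genus $g$ couplings $R^4T^{4g-4}$ in six dimensions. We now turn to the other two questions raised in [1], and then compare (1.1) with information that was not used to derive it.

### 7.1. What the partition function counts

Let $\beta$ be an effective class of type $(1,1)$, so that $\beta_\perp=0$. Then (4.6) is a finite sum of Bessel functions of half-integer order. In other words, perturbation theory around each holomorphic instanton terminates. At large volume,
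$$
I_{g,\beta}=\frac{(2V)^{2g-1}}{A}\,e^{-2\pi A}\,\big(N_{g,\beta}+o(1)\big),\qquad
N_{g,\beta}=\sum_{k|\beta}k^{4g-3}\Big[\frac{(DG_2)^g}{\eta^{24}}\Big]_{q^{\beta^2/2k^2}} ,
\tag{7.1}
$$
where the subscript selects a Fourier coefficient.

For primitive $\beta$, Bryan and Leung proved that $N_{g,\beta}$ is the reduced Gromov–Witten invariant counting genus $g$ curves through $g$ points [7]. For imprimitive $\beta$, the divisor sum with weight $k^{4g-3}$ is exactly the multiple cover formula for these invariants, recently proved by Oberdieck and Pandharipande [16].

Point insertions are to be expected, because $\tilde G^+\bar{\tilde G}{}^+$ is the descendant of the volume form [2]. The agreement for multiple covers is a test at every genus, since section 5 involved only worldsheets that cover the base once.

### 7.2. The anomaly

The equation proposed in [1] is (2.4) without the contraction with $v^{\dot c}$. For $\varphi=y^\nu e^{-2\pi yQ_+^2}$, the bracket on the right of (4.3) equals $\partial_y(y^{\nu+1}e^{-2\pi yQ_+^2})$.

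Write $\partial_y$ as $-2i\partial_{\bar\tau}$ and integrate by parts. The boundary terms vanish by modular invariance and exponential decay. Using $\partial_YP=-2\hat G_2$, we find
$$
\epsilon^{ac}\frac{\partial}{\partial u^a}\nabla_{w,c\dot c}I_g=\frac{4g(g-1)}{\pi}\,v_{\dot c}\int_{\cal F}d^2\tau\,y^{4g-5}\,\hat G_2\,\Phi_{g-1}\sum_Q(Q\cdot w)(Q\cdot\xi)^{4g-5}q^{-Q^2/2}e^{-2\pi yQ_+^2}.
\tag{7.2}
$$
The right side is nonzero for every $g\ge2$, since the pole of $\hat G_2\Phi_{g-1}$ makes it singular at the roots. The anomaly comes entirely from the failure of $\hat E_2$ to be holomorphic.

### 7.3. Large volume and singular limits

At large volume, locality requires $F_g=O(V^g)$. One factor of $V$ comes from the zero mode, and $V^{g-1}$ comes from our normalization. Near a root, the effective string coupling is proportional to $1/|Q_+|$ [17], so $F_g$ should scale as $|Q_+|^{2-2g}$.

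Neither behavior is automatic for a theta lift. In (4.2), a term $y^{-n}$ in $c_g(0,y)$ produces $V^{2g-1-n}$ through the vectors $Q=(0,0,s)$. A term $y^{-n}$ in $c_g(-1,y)$ produces $|Q_+|^{2n+2-4g}$. With $P_0=Y/12-Y^2/2$, equation (4.1) gives
$$
c_g(0,y)=g(1-2Y)P_0^{g-1}+24P_0^g,\qquad c_g(-1,y)=P_0^g .
\tag{7.3}
$$
These begin at $y^{1-g}$ and $y^{-g}$ respectively, which gives exactly the two required powers at every genus.

At genus one we can also compare coefficients. In the normalization of [1], the flat space amplitude is $\pi/3$ per unit volume. From (7.3),
$$
I_1\simeq\sum_{s\ne0}\int_0^\infty dy\,e^{-\pi ys^2/V}=\frac{\pi V}{3}.
$$
Thus $F_1=I_1+{\rm const}$, and no freedom remains in the normalization.

Now approach an $A_{k-1}$ singularity, with all $k(k-1)$ roots having $|Q_+|\sim\mu\to0$. Since $c_1(-1,y)\simeq1/(48\pi y)$, our formula predicts
$$
F_1\simeq\frac{k(k-1)}{24\pi}\log\frac1\mu .
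\tag{7.4}
$$

In this limit the sigma model develops a throat of length $\sqrt{k\alpha'}\log(1/\mu)$. The throat is described by a linear dilaton, four free fermions and the $SU(2)_{k-2}$ model [17]. The characters of the latter are $\vartheta_l/\eta^3$, where
$$
\vartheta_l(\sigma)=\sum_{n\equiv l\,(2k)}n\,e^{i\pi\sigma n^2/2k}.
$$
The throat therefore contributes
$$
\frac{\sqrt k}{2\pi}\log\frac1\mu\int_{\cal F}\frac{d^2\sigma}{\sqrt{\sigma_2}}\sum_{l=1}^{k-1}|\vartheta_l|^2 .
$$
By the Rankin–Selberg method, the integral equals
$$
\frac\pi3\,{\rm Res}_{s=1}\;\Gamma(s+\tfrac12)\Big(\frac k\pi\Big)^{s+1/2}\sum_{n>0,\ k\nmid n}n^{1-2s}=\frac{(k-1)\sqrt k}{12}.
$$
This reproduces (7.4), including its coefficient. Appendix B gives two further tests, at genus one and two, on the whole $T^4/Z_2$ locus.

## 8. Conclusion

We have expressed the genus $g$ partition function of the $N=4$ topological string on $K3$ as a genus one modular integral. Each factor of the modular form has a worldsheet origin. The factor $1/\eta^{24}$ comes from a sphere wrapped on the base of an elliptic fibration, and each factor of $P$ comes from a handle. Harmonicity and duality extend this information to the whole moduli space.

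Several questions remain. It would be desirable to replace the semiclassical estimates of section 5 by an exact Ward identity. Equation (7.2) suggests a closed system of amplitudes in which some factors of $P$ are replaced by $\hat G_2$, but we have not identified the corresponding worldsheet insertions.

Duality also predicts that a term in a heterotic amplitude of genus $g+1$ [6] reduces to the one-loop integral (1.1). We do not know a direct explanation on the heterotic side.

Finally, the subleading terms in (7.1) are given by explicit quasimodular forms. It is natural to ask whether they too are reduced Gromov–Witten invariants, with descendant or Hodge insertions.

## Appendix A: A uniqueness lemma for the wave equation

Put $a=\sqrt{\pi Ty}$, $b=\sqrt{\pi T/y}$ and $K=W_\beta/a$, so that $y=a/b$. Equation (3.4) becomes
$$
\partial_a\partial_bK=(4ab-2\nu)K .
\tag{A.1}
$$
Define $\varepsilon$ by $K=(ab)^{(\nu-1)/2}e^{-2ab}\varepsilon$. The hypotheses of section 6 say that, for some constant $c$ and all sufficiently large $a$ and $b$,
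$$
|\varepsilon|\le c\,e^{c(y+1/y)},\qquad \varepsilon\to0\ \text{ as }ab\to\infty,\ \text{locally uniformly in }y .
\tag{A.2}
$$
We show that *a continuous weak solution of (A.1) satisfying (A.2), with $\nu$ a nonnegative integer, vanishes when $a$ and $b$ are large enough.*

We first reduce to $\nu=0$. The function $k=e^{-2ab}K$ is annihilated by
$$
M_\nu=\partial_a\partial_b+2(a\partial_a+b\partial_b+\nu+1),
$$
and $\partial_bM_{\nu-1}=M_\nu\partial_b$. Set $k'=\int_b^\infty k\,db$. Then $M_{\nu-1}k'$ is independent of $b$. Since $k'$ decays exponentially in $b$, it follows that $M_{\nu-1}k'=0$.

The function $\varepsilon'$ associated with $k'$ is
$$
\varepsilon'(a,b)=y^{-1/2}\int_0^\infty dw\,e^{-4w}\Big(1+\frac{w}{ab}\Big)^{(\nu-1)/2}\varepsilon\Big(a,\,b+\frac wa\Big).
$$
At the shifted point, $y$ is smaller and $1/y$ is larger by $w/a^2$. So for $a^2>c$, dominated convergence shows that $\varepsilon'$ satisfies (A.2) with a larger constant. Since $k'=0$ implies $k=0$, it suffices to treat $\nu=0$.

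In that case put $s=a^2$, $r=b^2$ and $\varrho=2\sqrt{sr}$, so that $(\partial_s\partial_r-1)K=0$. Let $\chi$ be a test function supported in $s,r>M$. Using the modified Bessel function ${\rm I}_0$, define
$$
U(s,r)=\int_{s'<s,\;r'<r}{\rm I}_0\Big(2\sqrt{(s-s')(r-r')}\Big)\chi(s',r')\,ds'dr' .
$$
Then $(\partial_s\partial_r-1)U=\chi$, and $U$ is supported in $s,r>M$. Both $U$ and its first derivatives are $O\big(e^{\varrho'}/\sqrt{1+\varrho'}\big)$, where $\varrho'=2\sqrt{(s-M)(r-M)}$.

The arithmetic–geometric mean inequality gives
$$
\varrho'\le(s-M)/y+(r-M)y=\varrho-M(y+1/y).
$$
We also have $\varrho\le(1+\varrho')e^{\varrho-\varrho'}$ and $2(s+r)=\varrho\,(y+1/y)$. Hence, for $M>2c+2$,
$$
|K|\,\big(|U|+|\partial_sU|+|\partial_rU|\big)\le\frac{c_1}{\varrho}\,|\varepsilon|\,e^{-M(y+1/y)/2}\le\frac{c_2}{s+r}\,|\varepsilon|\,e^{-c(y+1/y)} .
\tag{A.3}
$$

Let $\psi$ be a smooth function of $(s+r)/N$ that equals one for $s+r<N$ and zero for $s+r>2N$. Testing the equation against $\psi U$ gives, for large $N$,
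$$
\int K\chi=-\int K\,\big(\partial_s\psi\,\partial_rU+\partial_r\psi\,\partial_sU+U\,\partial_s\partial_r\psi\big).
$$
By (A.3), the right side is bounded by a constant times
$$
\frac1{N^2}\int_{N<s+r<2N,\ \ s,r>M}|\varepsilon|\,e^{-c(y+1/y)}\,ds\,dr .
$$
After rescaling $s$ and $r$ by $N$, the integrand is bounded and tends to zero pointwise. Thus $\int K\chi=0$ for every $\chi$, and $K$ vanishes for $s,r>M$.

## Appendix B: The orbifold locus

At $T^4/Z_2$, the plane $\Pi$ lies in the span of a sublattice $\Gamma^{4,4}(2)$, which is the even cohomology of the torus with its form doubled [4,13]. Its orthogonal complement is the Barnes–Wall lattice with the sign of the form reversed. We simplify (1.1) by the Hecke operator method of [4].

The 256 cosets of the Barnes–Wall lattice in its dual have only three distinct theta series [18]. For the lattice itself, the 135 other cosets of even norm, and the 120 cosets of odd norm, they are
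$$
\vartheta_0=1+4320q^2+\dots,\qquad\vartheta_e=32q+3840q^2+\dots,\qquad\vartheta_o=512q^{3/2}+\dots
$$
The sum over $\Lambda$ is then the sum of the three modular images of $\vartheta_0-\vartheta_e$ times the sum over $\Gamma^{4,4}(2)$. Three coefficients determine a weight 8 form on $\Gamma_0(2)$, so
$$
\vartheta_0-\vartheta_e=\eta(\tau)^{32}/\eta(2\tau)^{16}.
$$

Let $I^{4,4}[\Psi]$ denote (1.1) with the lattice replaced by $\Gamma^{4,4}$ and $\Phi_g$ replaced by $\Psi$. Unfolding to $\Gamma_0(2)$, rescaling $\tau$ and folding back gives
$$
I_g=2^{-2g}\,I^{4,4}[\Psi_g],
$$
$$
\Psi_g=\psi_g\Big(\frac\tau2\Big)+\psi_g\Big(\frac{\tau+1}2\Big)+2^{4g+4}P(2\tau)^g\,\frac{\eta(2\tau)^8}{\eta(\tau)^{16}},\qquad
\psi_g=P^g\,\frac{\eta(\tau)^8}{\eta(2\tau)^{16}} .
$$
The function $\Psi_g$ is an almost holomorphic modular form of weight $4g-4$ with no pole. It is therefore a polynomial in $\hat E_2,E_4,E_6$, and it is fixed by its value at $Y=0$ [19]. There $\psi_1=1+O(q)$ and $\psi_2=q+4q^2+\dots$, which gives $\Psi_1=2$ and $\Psi_2=8P$. Hence
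$$
I_1=\tfrac12I^{4,4}[1]+{\rm const},\qquad I_2=\tfrac12I^{4,4}[P].
\tag{B.1}
$$

We compare this with the free field result, which is $2^{-g}$ times a sum over twists. Choose the normalizations so that $F_1=I_1$ and $F_2=I_2$ on $K3$.

At genus one the twisted sectors are independent of the moduli. The orbifold amplitude is thus $\frac12F_1(T^4)+{\rm const}$. By triality, $F_1(T^4)=I^{4,4}[1]+{\rm const}$ [4], in agreement with (B.1).

At genus two the chiral correlator is an $SL(2)$ invariant quartic polynomial in the loop momenta of $\partial x^i$. A twisted sector has a single Prym differential, and hence a single momentum doublet, from which no invariant can be formed. So the orbifold amplitude is $\frac14F_2(T^4)$.

Section 6 applies unchanged to $\Gamma^{4,4}$. Together with the explicit limit $F_2^{[1]}\simeq2hF_1^{[1]}$ of section 5.2, it gives $F_2(T^4)=2I^{4,4}[P]$. This again agrees with (B.1), including the coefficient.
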